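\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\Hm}{\mathcal H}
\newcommand{\PP}{\mathrm P}
\newcommand{\bD}{\mathbf D}
\newcommand{\bC}{\mathbf C}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dP}{\dim_{\rm P}}
\newcommand{\dB}{\overline{\dim}_{\rm B}}

\begin{document}
\title[Large coefficients at arbitrary positions]{Dimensions and Hausdorff measures of continued fractions with large coefficients at arbitrary positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarn\'{\i}k proved that continued fractions with bounded coefficients form a set of Hausdorff dimension one, and Good that the dimension falls to one-half when the coefficients tend to infinity. To explain such drops, Fang, Moreira and Zhang studied the set $E_L$ of irrationals with $s_k<a_{n_k}(x)\le s_k+t_k$ for all large $k$, and its subset $E$ on which the other coefficients are bounded. They found both Hausdorff dimensions assuming that $\{n_k\}$ is sparse, that $\log t_k\sim\log s_k$, and that two growth rates exist as limits.

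In this paper, we remove all three assumptions. For all $\{n_k\}$, $s_k\to\infty$ and $t_k\ge1$, we determine the Hausdorff and packing dimensions of $E$ and $E_L$. We also prove that every Hausdorff measure $\Hm^\theta$ of these sets is zero or infinite, and decide which. The proofs rest on a formula which gives, up to absolute constants, the Hausdorff measure of any set obtained by confining each coefficient to an interval.

As an application, we settle the remaining case of the dimension problem for the liminf set of the maximum of coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Backgrounds}
Every $x\in\I:=[0,1)\setminus\mathbb Q$ has a continued fraction expansion $[a_1(x),a_2(x),\dots]$, and the size of the coefficients $a_n(x)$ governs how closely rationals approach $x$. The sets defined by restricting this size are often Lebesgue null, and one compares them by Hausdorff dimension. Bounded coefficients give dimension $1$ (Jarn\'{\i}k \cite{Jar}), and coefficients tending to infinity give $1/2$ (Good \cite{Goo}). The condition $a_n(x)\ge b^{c^n}$, with $b,c>1$, gives $1/(c+1)$ ({\L}uczak \cite{Luc}, Feng et al.\ \cite{FWLT}). Wang and Wu \cite{WW} reached all values between $1/2$ and $1$ by requiring $a_n(x)\ge B^n$ infinitely often. Sets on which every coefficient is large and lies in a prescribed interval were treated by Fan et al.\ \cite{FLWW}, and then by Liao and Rams \cite{LR} for intervals $(s_n,s_n+t_n]$ with $s_n,t_n\to\infty$ and $t_n=O(s_n)$.

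Fang, Moreira and Zhang \cite{FMZ} brought these phenomena into one model. For a strictly increasing sequence $\{n_k\}$ of positive integers and real sequences $s_k,t_k\to\infty$, they considered
\begin{align*}
E_L&:=\{x\in\I:\ s_k<a_{n_k}(x)\le s_k+t_k\text{ for all large }k\},\\
E&:=\{x\in E_L:\ \{a_n(x)\}_{n\notin\{n_k\}}\text{ is bounded}\}
\end{align*}
under three hypotheses:
\begin{enumerate}
\item[(H1)] $n_k/k\to\infty$;
\item[(H2)] $\log s_k/\log t_k\to1$;
\item[(H3)] the limits $\alpha:=\lim_k n_k^{-1}\sum_{j\le k}\log s_j$ and $\beta:=\lim_k n_k^{-1}\log s_k$ exist.
\end{enumerate}
Write $q(\sigma)$ for the denominator of $[\sigma_1,\dots,\sigma_n]$, and let
\[
\PP(\theta):=\lim_{n\to\infty}\frac1n\log\sum_{\sigma\in\N^n}q(\sigma)^{-2\theta}
\]
be the Diophantine pressure function, which is $+\infty$ for $\theta\le1/2$. Their main result \cite[Theorem A]{FMZ} says that, for $\alpha<\infty$, the common dimension of $E$ and $E_L$ solves $\PP(\theta)=(2\alpha-\beta)\theta-(\alpha-\beta)$. For $\alpha=\infty$, it gives $\dH E=1/(2+\xi)$ and $\dH E_L=1/(1+\gamma)$, where
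\[
\xi:=\limsup_{k\to\infty}\frac{\log s_{k+1}}{\sum_{j\le k}\log s_j},\qquad
\gamma:=\limsup_{k\to\infty}(\log s_k)^{1/n_k}.
\]

There is related work in other directions. Tang \cite{Tan} showed that $\{x:a_{n_k}(x)\to\infty\}$ has dimension $1$ or $1/2$ according as $\{n_k\}$ has zero or positive upper density. Stadlbauer and Zhang \cite{SZ} compared $\Hm^{1/2}$ with a natural measure on sets given by lower bounds on the coefficients. Rempe-Gillen and Urba\'nski \cite{RU}, and Miao and Wang \cite{MW}, proved dimension formulas for non-autonomous conformal systems under restrictions on the number or the size of the maps at each step. These restrictions fail in general for $E$ and $E_L$.

This leaves the question of what the dimensions are without (H1)--(H3). Even under these hypotheses, \cite{FMZ} does not give the Hausdorff measures at the critical exponent or the packing dimensions. We answer these questions here.

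\subsection{Statements of the main results}
From now on, $\{n_k\}$ is any strictly increasing sequence of positive integers, and we assume only that
\[
s_k\ge1,\qquad t_k\ge1,\qquad s_k\to\infty .
\]
This contains the setting of \cite{FMZ}, since finitely many terms do not affect $E$ or $E_L$. Positions outside $\{n_k\}$ are called \emph{free}. Put
\[
u_k:=\min\{s_k,t_k\},\qquad v_k:=\max\{s_k,t_k\},\qquad d_k:=n_{k+1}-n_k-1 .
\]
For $0<\theta\le1$, let
\[
f_k:=\log\frac{s_k^{2\theta}}{u_k},\qquad c_k:=\theta\log\frac{s_k^2}{u_k},\qquad
\Gamma_k(\theta):=\sum_{j<k}f_j+c_k,\qquad
\Gamma(\theta):=\limsup_{k\to\infty}\frac{\Gamma_k(\theta)}{n_k}.
\]
The function $\Gamma$ governs dimensions above $1/2$. Below $1/2$, a recursion takes its place. For $0<\theta<1/2$, let
\[
\lambda:=\frac{1-\theta}{\theta},\qquad g_k:=\log\frac{t_k}{v_k^{2\theta}},\qquad
\Phi_k(x):=\min\{\lambda x,\ x+g_k\}.
\]
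Given $M>0$, set $x_1:=M$ and
\begin{equation}\label{rec}
x_{k+1}:=\Phi_k(x_k)+Md_k\quad\text{for }E,\qquad
x_{k+1}:=\lambda^{d_k}\Phi_k(x_k)\quad\text{for }E_L .
\end{equation}
We call $\theta$ \emph{admissible} for $E$, or for $E_L$, if for some $M$ the corresponding sequence satisfies $x_k\ge c_k$ for all $k$. By convention, $\sup\emptyset=0$.

\begin{thmx}\label{A}
Let $\overline\alpha:=\limsup_k n_k^{-1}\sum_{j\le k}\log s_j$.
\begin{enumerate}
\item[(i)] When $\overline\alpha<\infty$, we have $\dH E=\dH E_L=\theta_*$, where $\theta_*$ is the unique solution in $(1/2,1]$ of $\PP(\theta)=\Gamma(\theta)$.
\item[(ii)] When $\overline\alpha=\infty$, for $X=E$ and for $X=E_L$ we have
\[
\dH X=\sup\{\theta\in(0,1/2):\ \theta\text{ is admissible for }X\}.
\]
\end{enumerate}
\end{thmx}

The recursion can be solved under one half of (H2), and, for $E_L$, under (H1) alone.

\begin{corollary}\label{cor}
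{\rm(i)} Suppose that $\limsup_k\log t_k/\log s_k\le1$. Then
\[
\dH E=\sup\{\theta\in(0,1]:\ \Gamma(\theta)<\PP(\theta)\}.
\]
If moreover $\overline\alpha=\infty$, then
\[
\dH E_L=\sup\Big\{\theta\in(0,\tfrac12):\ \sup_k\Big(\sum_{j<k}\frac{f_j}{\lambda^{n_j-j}}+\frac{c_k}{\lambda^{n_k-k}}\Big)<\infty\Big\}.
\]
{\rm(ii)} If {\rm(H1)} holds and $\overline\alpha=\infty$, then $\dH E_L=1/(1+\gamma)$, whatever $\{t_k\}$ is.
\end{corollary}

\begin{remark}
Assume (H1)--(H3). If $\alpha<\infty$, then $\Gamma(\theta)=(2\alpha-\beta)\theta-(\alpha-\beta)$. If $\alpha=\infty$, then $\Gamma(\theta)$ is at most $0$ for $\theta<1/(2+\xi)$ and equals $+\infty$ for $\theta>1/(2+\xi)$. So we recover \cite[Theorem A]{FMZ}. Without the hypotheses, the answers change. For example, let $n_k=2k$, $s_k=\exp(B^{2k})$ and $t_k=s_k^\kappa$, where $B>1$ and $0<\kappa\le1$. Then $\gamma=B$, but summing the geometric series in Corollary \ref{cor}(i) gives
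\[
\dH E_L=\frac1{1+\min\{B^2,\ B\sqrt{2/\kappa-1}\}} .
\]
\end{remark}

We deduce Theorem \ref{A} from a result on Hausdorff measure. A \emph{window} is a non-empty set of consecutive positive integers, finite or infinite. For a sequence $\bD=(D_n)$ of windows and a given $\theta$, put
\[
F(\bD):=\{x\in\I:a_n(x)\in D_n\text{ for all }n\},\qquad
Z_n(\bD):=\sum_{\sigma\in D_1\times\dots\times D_n}q(\sigma)^{-2\theta},
\]
with $Z_0:=1$. Write $A_n:=\min D_n$, $N_n:=\#D_n\le\infty$ and $U_n:=\min\{A_n,N_n\}$. A \emph{subsystem} of $\bD$ is a sequence $\bC=(C_n)$ in which $C_n$ is a finite non-empty initial segment of $D_n$.

For $0<\theta<1$ and $K>0$, the \emph{greedy procedure} tries to build a subsystem as follows. Once $C_1,\dots,C_{n-1}$ are chosen, call a finite non-empty initial segment $C_n$ of $D_n$ \emph{affordable} if
\begin{equation}\label{good}
(\#C_n)^{1-\theta}\le KZ_n(\bC).
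\end{equation}
Only finitely many segments are affordable, because $\sum_{a\le\ell}a^{-2\theta}=o(\ell^{1-\theta})$. The procedure chooses the longest one, and stops if there is none.

\begin{thmx}\label{B}
Let $0<\theta<1$, and let $\bD$ be any sequence of windows.
\begin{enumerate}
\item[(i)] With the supremum taken over all subsystems of $\bD$,
\[
\frac{\Lambda}{768}\le\Hm^\theta(F(\bD))\le528\,\Lambda,\qquad\text{where}\quad
\Lambda:=\sup_{\bC}\liminf_{n\to\infty}\frac{Z_n(\bC)}{(\#C_n)^{1-\theta}} .
\]
\item[(ii)] $\Hm^\theta(F(\bD))>0$ if and only if, for some $K$, the greedy procedure never stops.
\item[(iii)] Let $\theta>1/2$ and $R_n:=Z_n(\bD)^{1/(1-\theta)}$. Then $\Hm^\theta(F(\bD))>0$ if and only if, for some $K>0$,
\begin{equation}\label{series}
\sum_{n:\ N_n>KR_n}(U_n/R_n)^{2\theta-1}<\infty .
\end{equation}
\end{enumerate}
\end{thmx}

The correction of $Z_n$ for clustered cylinders has precedents in dimension estimates: see the homogeneous Moran sets of Feng, Wen and Wu \cite{FWW}, and the lower bound in \cite[Section 3]{RU}. From \cite{RU} we also take the use of subsystems and the construction of the mass distribution. The main new step is the matching upper bound. It follows the principle behind Frostman's lemma, that of covering by the pieces on which a constraint is tight.

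For $b\in\N\cup\{\infty\}$, let $\bD^b$ have the window $\N\cap(s_k,s_k+t_k]$ at position $n_k$ and the window $\{a\in\N:a\le b\}$ at every free position. Put $F^b:=F(\bD^b)$.

\begin{thmx}\label{C}
Let $0<\theta\le1$. Each of $\Hm^\theta(E)$ and $\Hm^\theta(E_L)$ is $0$ or $\infty$. The first is infinite exactly when $\Hm^\theta(F^b)>0$ for some finite $b$, and the second exactly when $\Hm^\theta(F^\infty)>0$. Moreover:
\begin{enumerate}
\item[(i)] Let $1/2<\theta<1$ and $R_n:=Z_n(\bD^\infty)^{1/(1-\theta)}$. Then $\Hm^\theta(E)=\infty$ if and only if $\Gamma(\theta)<\PP(\theta)$, while $\Hm^\theta(E_L)=\infty$ if and only if, for some $K>0$,
\[
\sum_{n\ {\rm free}}R_n^{1-2\theta}+\sum_{k:\ t_k>KR_{n_k}}(u_k/R_{n_k})^{2\theta-1}<\infty .
\]
\item[(ii)] Let $0<\theta<1/2$ and $\liminf_k n_k/k>1$. For $X=E$ and for $X=E_L$, we have $\Hm^\theta(X)=\infty$ if and only if $\theta$ is admissible for $X$.
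\end{enumerate}
\end{thmx}

\begin{remark}
When $\overline\alpha<\infty$, the set $E$ always has measure zero at its dimension $\theta_*$. For $E_L$ both values occur, even under (H1)--(H3) with the same $\alpha$ and $\beta$; see Remark \ref{both}. In the cases $0<\theta<1$ that (i) and (ii) omit, in particular for $\theta=1/2$, the criterion is Theorem \ref{B}(ii), and we do not offer a simpler one.
\end{remark}

\begin{thmx}\label{D}
Let $\underline\alpha:=\liminf_k n_k^{-1}\sum_{j<k}\log s_j$ and $\Delta(\theta):=\liminf_k n_k^{-1}\sum_{j<k}f_j$.
\begin{enumerate}
\item[(i)] When $\underline\alpha<\infty$, the packing dimensions of $E$ and $E_L$ both equal the unique solution in $(1/2,1]$ of $\PP(\theta)=\Delta(\theta)$.
\item[(ii)] When $\underline\alpha=\infty$,
\[
\dP E=\limsup_{k\to\infty}\frac{\sum_{j\le k}\log t_j}{2\sum_{j\le k}\log v_j}.
\]
If there are infinitely many free positions, then $\dP E_L=1/2$; otherwise $E_L=E$.
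\end{enumerate}
\end{thmx}

Under (H1)--(H3) with $\alpha<\infty$, we have $\Delta(\theta)=(2\theta-1)(\alpha-\beta)$. In that case the Hausdorff and packing dimensions agree if and only if $\beta=0$.

\subsection{Application to the maximum of coefficients}
Let $M_n(x):=\max_{i\le n}a_i(x)$. For $\psi:\N\to(0,\infty)$, put $C_\psi:=\limsup_n\psi(n)^{1/n}$ and
\[
\widehat M(\psi):=\{x\in\I:\ M_n(x)\ge\psi(n)\text{ for all large }n\}.
\]
The dimension of $\widehat M(\psi)$ is found in \cite[Theorem I]{FMZ} when $C_\psi=1$, when $C_\psi=\infty$, and when $\psi(n)^{1/n}$ converges. It is also shown there that $C_\psi$ alone does not determine the dimension in the remaining case. We complete the picture. Let $\omega(n):=\log\max\{1,\psi(1),\dots,\psi(n)\}$ and
\begin{equation}\label{Gpsi}
\Gamma_\psi(\theta):=\inf_{\{n_k\}}\limsup_{k\to\infty}\frac1{n_k}\Big((2\theta-1)\sum_{j<k}\omega(n_{j+1}-1)+\theta\,\omega(n_{k+1}-1)\Big),
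\end{equation}
where the infimum runs over all strictly increasing sequences of positive integers.

\begin{thmx}\label{E}
If $1<C_\psi<\infty$, then $\dH\widehat M(\psi)$ is the unique solution in $(1/2,1]$ of $\PP(\theta)=\Gamma_\psi(\theta)$.
\end{thmx}

\subsection{Structure of the paper}
Section 2 collects basic estimates and reduces $E$ and $E_L$ to the sets $F^b$. Theorem \ref{B} is proved in Section 3. The two statements of Theorem \ref{A} occupy Sections 4 and 5, and the latter includes Corollary \ref{cor}. Sections 6, 7 and 8 prove Theorems \ref{C}, \ref{D} and \ref{E}.

\section{Preliminaries}
Unless stated otherwise, the constants implied by $O$, $\ll$ and $\asymp$ depend only on $\theta$ and, where it appears, on $b$. We write $|X|$ for the length of an interval $X$, and $T$ for the Gauss map.

\subsection{Continued fractions}
For $\sigma\in\N^n$, let $\phi_\sigma(y):=[\sigma_1,\dots,\sigma_{n-1},\sigma_n+y]$ for $y\in[0,1]$, and let $I(\sigma):=\phi_\sigma([0,1])$. For the empty word, $q=1$ and $\phi$ is the identity. Concatenation is written $\sigma\tau$. The following facts are standard (see \cite{Khi}):
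\begin{equation}\label{q}
1\le\frac{q(\sigma\tau)}{q(\sigma)q(\tau)}\le2,\qquad
\tfrac14q(\sigma)^{-2}\le|\phi_\sigma'|\le q(\sigma)^{-2},\qquad
q(\sigma)^2\ge2^{n-1}.
\end{equation}
Let $J$ be a window with least element $A$ and with $N$ elements, and let $U=\min\{A,N\}$. Put
\[
h(J):=\sum_{a\in J}\frac1{a(a+1)},\qquad z(J):=\sum_{a\in J}a^{-2\theta},\qquad I(\sigma,J):=\bigcup_{a\in J}I(\sigma a).
\]
Then $I(\sigma,J)$ is an interval, and
\begin{equation}\label{h}
\frac{U}{2A^2}\le h(J)\le\frac U{A^2},\qquad
\tfrac14q(\sigma)^{-2}h(J)\le|I(\sigma,J)|\le q(\sigma)^{-2}h(J).
\end{equation}
Comparison with an integral gives
\begin{equation}\label{z}
z(J)\asymp UA^{-2\theta}\ \ (\theta>\tfrac12),\qquad
z(J)\asymp N\max\{A,N\}^{-2\theta}\ \ (\theta<\tfrac12,\ N<\infty).
\end{equation}
For finite $J$ and $0<\theta<1$, H\"older's inequality gives
\begin{equation}\label{holder}
z(J)\le N^{1-\theta}\Big(\sum_{a\in J}a^{-2}\Big)^\theta\le2N^{1-\theta}h(J)^\theta .
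\end{equation}

Let $0<\theta\le1$. By \eqref{q}, every sequence of windows satisfies
\begin{equation}\label{step}
\tfrac14Z_{n-1}(\bD)z(D_n)\le Z_n(\bD)\le Z_{n-1}(\bD)z(D_n).
\end{equation}
If $Z_m(\bD)<\infty$, let $\nu_m$ be the probability measure on $D_1\times\dots\times D_m$ with weights $q(\sigma)^{-2\theta}/Z_m(\bD)$. For $n\le m$ and $\sigma\in D_1\times\dots\times D_n$, let $[\sigma]$ be the set of words beginning with $\sigma$. Cutting words after position $n$ and using \eqref{q} once, we get
\begin{equation}\label{gibbs}
\frac14\,\frac{q(\sigma)^{-2\theta}}{Z_n(\bD)}\le\nu_m([\sigma])\le4\,\frac{q(\sigma)^{-2\theta}}{Z_n(\bD)} .
\end{equation}

\begin{lemma}\label{three}
Let $X\subset[0,1]$ be a closed interval of positive length. Then $X\cap\I$ is covered by at most three intervals of the form $I(\sigma,J)$, each of length at most $8|X|$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the longest word with $X\subset I(\sigma)$. The integers $a$ with $I(\sigma a)\subset X$, if there are any, form a window $J$, and $I(\sigma,J)\subset X$. The rest of $X\cap\I$ lies in at most two non-degenerate intervals $X\cap I(\sigma a)$, each of which shares an endpoint with $I(\sigma a)$. So it suffices to cover $Y\cap\I$ by one interval $I(\tau',J')$ of length at most $8|Y|$, when $Y=\phi_\tau([0,r])$ or $Y=\phi_\tau([r,1])$.

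In the first case, use $I(\tau,\{a\ge\lfloor1/r\rfloor\})$, whose length is at most $2rq(\tau)^{-2}\le8|Y|$. In the second case, use $I(\tau,\N)$ if $r<1/2$. If $r\ge1/2$, then $Y=\phi_{\tau1}([0,1/r-1])$, and the first case applies.
\end{proof}

\subsection{The pressure function}
On $(1/2,1]$, the function $\PP$ is finite, continuous and strictly decreasing, with $\PP(1)=0$ and $\PP(\theta)\to\infty$ as $\theta\downarrow1/2$; see \cite{KS}. For $\theta$ in this range and $b\le\infty$, let $Q_m^b$ be the sum of $q(\sigma)^{-2\theta}$ over the words of length $m$ with letters at most $b$. Let $\PP_b:=\lim_m m^{-1}\log Q_m^b$, so that $\PP_\infty=\PP$. By \eqref{q}, $Q^b_m$ is submultiplicative and $Q^b_m/4$ is supermultiplicative. Hence
\begin{equation}\label{Q}
e^{m\PP_b}\le Q^b_m\le4e^{m\PP_b}\qquad(m\ge0).
\end{equation}
Letting $b\to\infty$ and then $m\to\infty$ in $\PP_b\ge m^{-1}\log(Q_m^b/4)$ shows that $\PP_b\uparrow\PP$. Moreover, $\PP_b<\PP$ for finite $b$. Indeed, cutting words at the occurrences of the letter $b+1$ gives $Q_m^{b+1}\ge(e^{\PP_b}+(b+1)^{-2}/16)^m$.

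\begin{lemma}\label{root}
Let $G:(1/2,1]\to[0,\infty)$ satisfy $G(\theta)\le G(\theta')\le\frac{2\theta'-1}{2\theta-1}G(\theta)$ whenever $\theta<\theta'$. Then $\PP-G$ is strictly decreasing and has exactly one zero in $(1/2,1]$.
\end{lemma}
\begin{proof}
The function $G$ is continuous and non-decreasing. So $\PP-G$ decreases continuously and strictly from $+\infty$ to $-G(1)\le0$.
\end{proof}

Each of $f_k$, $c_k$, $\theta$ and $2\theta-1$ is non-negative and satisfies these two inequalities. Therefore the lemma applies to $\Gamma$, $\Delta$ and $\Gamma_\psi$ whenever they are finite.

\subsection{Hausdorff measure and dimensions}
We refer to \cite{Fal} for the definitions of $\Hm_\delta^\theta$, $\Hm^\theta$, $\dH$, $\dP$ and the upper box dimension $\dB$. We use three standard results.
\begin{itemize}
\item If a probability measure $\mu$ carried by $F$ satisfies $\mu(X)\le c|X|^\theta$ for all short intervals $X$, then $\Hm^\theta(F)\ge1/c$.
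\item The measure $\Hm^\theta$ of a Borel subset of $\mathbb R$ is the supremum of the measures of its compact subsets \cite{Dav}.
\item $\dP F$ is the infimum of $\sup_i\dB X_i$ over countable covers $\{X_i\}$ of $F$.
\end{itemize}

The window of $\bD^b$ at position $n_k$ satisfies
\begin{equation}\label{win}
A_{n_k}\asymp s_k,\qquad N_{n_k}\asymp t_k,\qquad U_{n_k}\asymp u_k,\qquad \theta\log h(D_{n_k})=-c_k+O(1).
\end{equation}

\begin{lemma}\label{red}
Let $0<\theta\le1$. If $\Hm^\theta(F^\infty)>0$, then $\Hm^\theta(E_L)=\infty$; otherwise $\Hm^\theta(E_L)=0$. If $\Hm^\theta(F^b)>0$ for some finite $b$, then $\Hm^\theta(E)=\infty$; otherwise $\Hm^\theta(E)=0$. For both Hausdorff and packing dimension, $\dim E_L=\dim F^\infty$ and $\dim E=\sup_{b<\infty}\dim F^b$.
\end{lemma}
\begin{proof}
The set $E_L$ is the union of the sets $\phi_\sigma(T^nF^\infty)$ over all $n$ and all $\sigma\in\N^n$. Likewise, $E$ is the union of the sets $\phi_\sigma(T^nF^b)$ with $b$ finite. For each $n$, the set $F^b$ is the union of the sets $\phi_\sigma(T^nF^b)$ with $\sigma\in D_1\times\dots\times D_n$. The maps $\phi_\sigma$ are bi-Lipschitz, so the statements on dimensions and on zero measure follow.

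Now let $\Hm^\theta(F^b)>0$, and let $X$ be $E$ or $E_L$ according as $b$ is finite or not. Put $Y=T^{n_k}F^b$, so that $\Hm^\theta(Y)>0$. Allowing every value of the coefficient at $n_k$, we obtain from \eqref{q}
\[
\Hm^\theta(X)\ge\tfrac1{16}Z_{n_k-1}(\bD^b)\,z(\N)\,\Hm^\theta(Y).
\]
This is infinite if $\theta\le1/2$. If $\theta>1/2$, we also have $\Hm^\theta(F^b)\le Z_{n_k-1}(\bD^b)z(D_{n_k})\Hm^\theta(Y)$. Hence $\Hm^\theta(X)\ge\Hm^\theta(F^b)/(16z(D_{n_k}))$, and $z(D_{n_k})\to0$ because $s_k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{B}}
In this section $0<\theta<1$. For a subsystem $\bC$, write $\ell_n:=\#C_n$. We call $\bC$ \emph{$K$-good} if \eqref{good} holds for all $n$, and \emph{good} if it is $K$-good for some $K$. By \eqref{holder} and \eqref{step}, a $K$-good subsystem satisfies
\begin{equation}\label{nec}
2KZ_{n-1}(\bC)\,h(D_n)^\theta\ge1\qquad(n\ge1).
\end{equation}

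\subsection{Upper bound}
\begin{lemma}\label{cover}
Let $n_0\ge0$, and suppose that $D_1,\dots,D_{n_0}$ are finite. Put $C_n=D_n$ for $n\le n_0$, and run the greedy procedure with parameter $K$ from position $n_0+1$ on. If it stops, then $\Hm_\delta^\theta(F(\bD))\le528/K$ for $\delta=2^{1-n_0}$.
\end{lemma}
\begin{proof}
Write $Z_n=Z_n(\bC)$. Let $m>n_0$ be the first position at which the initial segment with $U_m$ elements is not affordable. It exists because the procedure stops. The elements of this segment are less than $2A_m$, so \eqref{step} gives $U_m^{1-\theta}>\frac1{16}KZ_{m-1}U_mA_m^{-2\theta}$. By \eqref{h},
\begin{equation}\label{last}
Z_{m-1}\,h(D_m)^\theta\le16/K .
\end{equation}

For $n<m$ we define a set $J_n\subset D_n$. If $C_n=D_n$, let $J_n=\emptyset$. Otherwise $n>n_0$ and $N_n>\ell_n\ge U_n$, so $A_n\le\ell_n$. In this case let
\[
J_n:=\{a\in D_n:\ a\ge A_n+\lfloor\ell_n/2\rfloor\}.
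\]
Then $h(J_n)\le2/\ell_n$. The set $J_n\cap C_n$ has at least $\ell_n/2$ elements, all less than $2\ell_n$, so $z(J_n\cap C_n)\ge\ell_n^{1-2\theta}/8$. The segment with $\ell_n+1$ elements is not affordable, so $KZ_n<2\ell_n^{1-\theta}$. These three bounds give
\begin{equation}\label{tight}
h(J_n)^\theta\le\frac{32}{KZ_n}\,z(J_n\cap C_n).
\end{equation}

For $n\le m$, let $V_n:=\prod_{i<n}(D_i\setminus J_i)\subset\prod_{i<n}C_i$. Classify $x\in F(\bD)$ by the first $n<m$, if any, with $a_n(x)\in J_n$. This shows that $F(\bD)$ is covered by two families of intervals:
\[
I(\sigma,J_n)\quad(n<m,\ J_n\ne\emptyset,\ \sigma\in V_n),\qquad\qquad I(\sigma,D_m)\quad(\sigma\in V_m).
\]
All have length at most $\delta$. By \eqref{last}, the second family contributes at most $16/K$ to the sum of the $\theta$-th powers of the lengths.

Let $\nu_{m-1}$ be the measure associated with $C_1\times\dots\times C_{m-1}$. For the first family, \eqref{tight}, \eqref{q} and \eqref{gibbs} give
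\[
|I(\sigma,J_n)|^\theta\le\frac{128}K\sum_{a\in J_n\cap C_n}\frac{q(\sigma a)^{-2\theta}}{Z_n}\le\frac{512}K\sum_{a\in J_n\cap C_n}\nu_{m-1}([\sigma a]).
\]
The sets $[\sigma a]$ that occur here, over all $n$, $\sigma$ and $a$, are pairwise disjoint. Indeed, for a word in $[\sigma a]$, the index $n$ is the first $i$ at which its $i$-th letter lies in $J_i$. So the first family contributes at most $512/K$.
\end{proof}

\subsection{Lower bound}
\begin{lemma}\label{mass}
If a subsystem $\bC$ satisfies \eqref{good} for all $n>n_0$, then $\Hm^\theta(F(\bC))\ge1/(768K)$.
\end{lemma}
\begin{proof}
Along a subsequence, the measures $\nu_m$ associated with $\bC$ converge on every cylinder. The limit defines a probability measure $\mu$ on $F(\bC)$. By \eqref{gibbs}, $\mu(I(\sigma))\le4q(\sigma)^{-2\theta}/Z_n(\bC)$ for all $\sigma\in\N^n$.

Let $\sigma\in\N^{n-1}$ with $n>n_0$, and let $J$ be a window. By \eqref{holder}, \eqref{good} and \eqref{h},
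\begin{align*}
\mu(I(\sigma,J))&\le\frac{4q(\sigma)^{-2\theta}z(J\cap C_n)}{Z_n(\bC)}
\le\frac{8\ell_n^{1-\theta}}{Z_n(\bC)}\big(q(\sigma)^{-2}h(J)\big)^\theta\le32K|I(\sigma,J)|^\theta .
\end{align*}
If $\sigma$ is shorter than $n_0$ and $\mu(I(\sigma,J))>0$, then $I(\sigma,J)$ contains one of the finitely many intervals $I(\tau)$ with $\tau\in C_1\times\dots\times C_{n_0}$. So the estimate holds for every sufficiently short $I(\sigma,J)$. Lemma \ref{three} now gives $\mu(X)\le3\cdot8\cdot32K|X|^\theta$ for all short intervals $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i) and (ii)]
The lower bound in (i) follows from Lemma \ref{mass}. For the upper bound, suppose that $\Hm^\theta(F(\bD))>528/K$. Some compact subset satisfies the same inequality, and each coefficient is bounded on that subset. So we may replace every $D_n$ by a finite initial segment, which does not increase $\Lambda$. Choose $n_0$ such that $\Hm_\delta^\theta(F(\bD))>528/K$ for $\delta=2^{1-n_0}$. The procedure in Lemma \ref{cover} then never stops, so $\Lambda\ge1/K$.

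Statement (ii) follows from Lemmas \ref{cover} and \ref{mass} with $n_0=0$.
\end{proof}

In particular,
\begin{equation}\label{crit}
\Hm^\theta(F(\bD))>0\quad\Longleftrightarrow\quad\bD\text{ has a good subsystem.}
\end{equation}

\subsection{The series test}
\begin{proof}[Proof of Theorem \ref{B}(iii)]
Let $\theta>1/2$, so that every $Z_m(\bD)$ is finite. Fix $m$ and a subsystem $\bC$, and let $\nu_m$ be the measure associated with $\bD$. For $0\le n\le m$, let $\rho_n$ be the $\nu_m$-measure of the words whose first $n$ letters lie in $C_1\times\dots\times C_n$. Put $\varepsilon_n:=z(D_n\setminus C_n)/z(D_n)$. By \eqref{step} and \eqref{gibbs}, with absolute constants,
\begin{equation}\label{rho}
\rho_n\asymp\frac{Z_n(\bC)}{Z_n(\bD)},\qquad \rho_{n-1}-\rho_n\asymp\rho_{n-1}\varepsilon_n .
\end{equation}
Also $\rho_0=1$ and $\rho_m=Z_m(\bC)/Z_m(\bD)$.

\emph{Sufficiency.} Suppose that \eqref{series} has a finite sum $S$ for $K=K_0$. Then $U_n/R_n$ is bounded: either $U_n\le N_n\le K_0R_n$, or $n$ indexes a term of the series. Take $K\ge K_0$ with $KR_n\ge U_n$ for all $n$, and let $\ell_n=\min\{N_n,\lceil KR_n\rceil\}$.

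If $C_n\ne D_n$, then $N_n>KR_n\ge U_n$, so $U_n=A_n$. By \eqref{z},
\[
\varepsilon_n\ll K^{1-2\theta}(U_n/R_n)^{2\theta-1}.
\]
Thus $1-\rho_m\ll K^{1-2\theta}S$, uniformly in $m$. For large $K$, we get $Z_m(\bC)\ge Z_m(\bD)/2$ for all $m$. Since $\ell_m^{1-\theta}\le(2K)^{1-\theta}Z_m(\bD)$, the subsystem $\bC$ is good.

\emph{Necessity.} Let $\bC$ be $K_1$-good. By \eqref{good} and \eqref{rho}, $\ell_n^{1-\theta}\ll K_1\rho_{n-1}Z_n(\bD)$. By \eqref{h}, \eqref{z}, \eqref{step} and \eqref{nec},
\[
\rho_{n-1}Z_n(\bD)\asymp Z_{n-1}(\bC)h(D_n)^\theta U_n^{1-\theta}\ge U_n^{1-\theta}/(2K_1).
\]
So there is a constant $K_2$, independent of $n$ and $m$, such that
\[
\max\{\ell_n,U_n\}\le Y_n:=K_2\,\rho_{n-1}^{1/(1-\theta)}R_n\qquad(n\le m).
\]
Suppose that $N_n>4K_2R_n$. Then $N_n>4Y_n$, so $A_n=U_n\le Y_n$, and $D_n\setminus C_n$ contains all integers in $[2Y_n,4Y_n]$. Hence $\varepsilon_n\gg(U_n/Y_n)^{2\theta-1}$. With $p:=(2\theta-1)/(1-\theta)$, and with constants now depending on $K_2$, this gives
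\[
(U_n/R_n)^{2\theta-1}\ll\rho_{n-1}^p\varepsilon_n\ll\rho_{n-1}^{p-1}(\rho_{n-1}-\rho_n)\ll\rho_{n-1}^p-\rho_n^p .
\]
The last step uses $1-y^p\ge\min\{1,p\}(1-y)$ for $0\le y\le1$. The right-hand side telescopes, so the sum over such $n\le m$ is bounded independently of $m$. Thus \eqref{series} holds with $K=4K_2$.
\end{proof}

\section{Proof of the first statement of Theorem \ref{A}}
Let $1/2<\theta\le1$ and $b\le\infty$. Since $1\le u_k\le s_k$,
\[
(2\theta-1)\sum_{j\le k}\log s_j\le\Gamma_k(\theta)\le2\sum_{j\le k}\log s_j .
\]
Hence $\Gamma(\theta)<\infty$ if and only if $\overline\alpha<\infty$, and in that case Lemma \ref{root} defines $\theta_*$. Since $s_k\to\infty$, we also have $k=o(\Gamma_k(\theta))$.

By \eqref{z} and \eqref{win}, $\log z(D_{n_k})=-f_k+O(1)$. Cut each word before and after the positions $n_1,\dots,n_k$, and apply \eqref{q} and \eqref{Q}. This yields
\begin{equation}\label{Zn}
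\log Z_n(\bD^b)=n\PP_b(\theta)-\sum_{j\le k}f_j+O(k)\qquad(n_k\le n<n_{k+1}).
\end{equation}

\subsection{Upper bound}
\begin{lemma}\label{up}
If $\Gamma(\theta)>\PP_b(\theta)$, then $\Hm^\theta(F^b)=0$.
\end{lemma}
\begin{proof}
Cover $F^b$ by the intervals $I(\sigma,D_{n_k})$ with $\sigma\in D_1\times\dots\times D_{n_k-1}$. By \eqref{h}, \eqref{win} and \eqref{Zn}, the sum of the $\theta$-th powers of their lengths is at most
\[
Z_{n_k-1}(\bD^b)h(D_{n_k})^\theta=\exp\big(n_k\PP_b(\theta)-(1+o(1))\Gamma_k(\theta)\big).
\]
This tends to zero along a subsequence.
\end{proof}

By Lemma \ref{red}, $\dH E_L\le\theta_*$ if $\overline\alpha<\infty$, and $\dH E_L\le1/2$ if $\overline\alpha=\infty$.

\subsection{Lower bound}
\begin{lemma}\label{low}
If $1/2<\theta<1$ and $\Gamma(\theta)<\PP(\theta)$, then $\Hm^\theta(F^b)>0$ for some finite $b$.
\end{lemma}
\begin{proof}
Choose a finite $b$ with $\PP_b(\theta)>\Gamma(\theta)\ge0$. Let $C_n=\{1,\dots,b\}$ at free positions, and let $C_{n_k}$ consist of the first $U_{n_k}$ elements of $D_{n_k}$. By \eqref{z}, $z(C_{n_k})\asymp z(D_{n_k})$, so \eqref{Zn} also holds for $\bC$. Since $f_k+(1-\theta)\log u_k=c_k$,
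\[
\log\frac{Z_{n_k}(\bC)}{\ell_{n_k}^{1-\theta}}=n_k\PP_b(\theta)-(1+o(1))\Gamma_k(\theta)\longrightarrow\infty .
\]
For $n_k<n<n_{k+1}$, we have $\ell_n=b$ and $Z_n(\bC)\ge\frac14Z_{n_k}(\bC)Q^b_{n-n_k}\ge\frac14Z_{n_k}(\bC)$. So $\bC$ is good, and \eqref{crit} applies.
\end{proof}

If $\overline\alpha<\infty$, Lemma \ref{low} applies to every $\theta\in(1/2,\theta_*)$. Hence $\theta_*\le\dH E\le\dH E_L\le\theta_*$, which proves Theorem \ref{A}(i).

\section{Proof of the second statement of Theorem \ref{A}}
In this section $0<\theta<1/2$, and $X$ is $E$ or $E_L$. Note that $\lambda>1$ and $c_k\ge\theta\log s_k\ge0$. By \eqref{z} and \eqref{win}, $\log z(D_{n_k})=g_k+O(1)$.

We need a perturbed form of \eqref{rec}. For a real sequence $\eta=(\eta_k)$, replace $\Phi_k(x_k)$ by $\Phi_k(x_k)+\eta_k$ in \eqref{rec}. Call $\theta$ \emph{$\eta$-admissible} for $X$ if, for some $M$, the resulting sequence satisfies $x_k+\eta_k\ge c_k$ for all $k$. A real number $\eta$ stands for the constant sequence. The maps $\Phi_k$ are increasing, so $\eta$-admissibility persists when $\eta$ is increased.

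\subsection{Good subsystems and the recursion}
\begin{lemma}\label{link}
There is a constant $\eta=\eta(\theta)>0$ such that
\[
\theta\text{ is $(-\eta)$-admissible for }X\ \Longrightarrow\ \Hm^\theta(X)>0\ \Longrightarrow\ \theta\text{ is $\eta$-admissible for }X .
\]
\end{lemma}
\begin{proof}
Let $\eta_0>0$ be a sufficiently large constant depending only on $\theta$. Put $\eta_1:=\eta_0/(\lambda-1)$ and $\eta:=2\eta_0+\eta_1$. For a subsystem $\bC$ and $K>0$, write $W_n:=\log(KZ_n(\bC))$.

\emph{The second implication.} By Lemma \ref{red} and \eqref{crit}, $\bD^b$ has a $K$-good subsystem $\bC$, where $b<\infty$ if $X=E$ and $b=\infty$ if $X=E_L$. We have $z(C_n)\ll\ell_n^{1-2\theta}$ and $(1-\theta)\log\ell_n\le W_n$. So \eqref{step} gives $W_n\le W_{n-1}+\frac{1-2\theta}{1-\theta}W_n+O(1)$. Hence, for every $n$,
\[
W_n\le\lambda W_{n-1}+\eta_0,\qquad\text{that is,}\qquad W_n+\eta_1\le\lambda(W_{n-1}+\eta_1).
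\]
At $n=n_k$ we also have $W_n\le W_{n-1}+g_k+\eta_0$. Together with \eqref{nec} and \eqref{win}, this gives
\[
W_{n_k}\le\Phi_k(W_{n_k-1})+\eta_0,\qquad W_{n_k-1}\ge c_k-\eta_0 .
\]
Across the next $d_k$ free positions, we obtain $W_{n_{k+1}-1}\le\lambda^{d_k}(W_{n_k}+\eta_1)$. If $b<\infty$, we also obtain $W_{n_{k+1}-1}\le W_{n_k}+d_k\log b$. Take $M>0$ with $M\ge W_{n_1-1}$, and with $M\ge\log b$ if $b<\infty$. By induction, the $\eta$-perturbed sequence satisfies $x_k\ge W_{n_k-1}\ge c_k-\eta$.

\emph{The first implication.} We first describe one step of a construction. Suppose that $C_1,\dots,C_{n-1}$ are chosen and that
\[
G:=(e^{W_{n-1}}/16)^{1/\theta}\ge A_n^2/U_n .
\]
Let $C_n$ have $\ell=\min\{N_n,\lfloor G\rfloor\}$ elements. Since $G\ge A_n$, we have $\ell\ge U_n$, and so $\max\{A_n,\ell\}^2/\ell\le G$. The elements of $C_n$ are less than $2\max\{A_n,\ell\}$. By \eqref{step},
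\[
e^{W_n}\ge G^\theta\ell\max\{A_n,\ell\}^{-2\theta}\ge\ell^{1-\theta},
\]
so $C_n$ is affordable. If $C_n=D_n$, then $W_n\ge W_{n-1}+\log z(D_n)-\log4$. Otherwise $\ell\ge\max\{A_n,G/2\}$, and $e^{W_n}\ge G^{1-\theta}/2$, so $W_n\ge\lambda W_{n-1}-O(1)$. We have shown:
\begin{enumerate}
\item[(a)] if $n=n_k$ and $W_{n-1}\ge c_k+\eta_0$, there is an affordable $C_n$ with $W_n\ge\Phi_k(W_{n-1})-\eta_0$;
\item[(b)] if $D_n=\N$ and $W_{n-1}\ge\eta_0$, there is an affordable $C_n$ with $W_n-\eta_1\ge\lambda(W_{n-1}-\eta_1)$.
\end{enumerate}

Now let $\{x_k\}$ be a $(-\eta)$-perturbed sequence, starting at $M$, with $x_k\ge c_k+\eta$ for all $k$. Put $C_n=\{1\}$ for $n<n_1$, and choose $K$ so that $W_n\ge M$ for $0\le n<n_1$. We continue the construction so that $W_{n_k-1}\ge x_k$ for every $k$. Given this for some $k$, step (a) yields $W_{n_k}\ge\Phi_k(x_k)-\eta_0$. Also $W_{n_k}\ge0$, since $C_{n_k}$ is affordable.

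If $X=E_L$, then $\Phi_k(x_k)-\eta>0$ because $x_{k+1}>0$. Thus $W_{n_k}-\eta_1\ge\Phi_k(x_k)-\eta+\eta_0>\eta_0$. We may therefore apply (b) at each of the next $d_k$ positions, and we reach $W_{n_{k+1}-1}\ge\lambda^{d_k}(\Phi_k(x_k)-\eta)=x_{k+1}$. The resulting subsystem of $\bD^\infty$ is $K$-good.

If $X=E$, fix $b$ with $z(\{1,\dots,b\})\ge4e^M$, and take $C_n=\{1,\dots,b\}$ at the next $d_k$ positions. By \eqref{step}, each of them increases $W$ by at least $M$, so $W_{n_{k+1}-1}\ge x_{k+1}$. As $W_n\ge0$ throughout, the resulting subsystem of $\bD^b$ is $bK$-good.

In both cases, $\Hm^\theta(X)>0$ by \eqref{crit}.
\end{proof}

\subsection{Removing the perturbation}
\begin{lemma}\label{stable}
Let $0<\theta'<\theta<1/2$ and $0\le\eta_k=o(\log s_k)$. If $\theta$ is $\eta$-admissible for $X$, then $\theta'$ is $(-\eta)$-admissible for $X$.
\end{lemma}
\begin{proof}
Use primes for the quantities attached to $\theta'$. Let $\{x_k\}$, starting at $M$, show that $\theta$ is $\eta$-admissible. We have
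\[
c_k-c_k'\ge(\theta-\theta')\log s_k,\qquad g_k'-g_k\ge2(\theta-\theta')\log s_k,\qquad\lambda'>\lambda .
\]
So there is $k_0$ such that, for $k\ge k_0$,
\[
x_k\ge c_k'+\eta_k\ge\theta'\log s_k\qquad\text{and}\qquad\Phi_k'(x_k)-\eta_k\ge\Phi_k(x_k)+\eta_k .
\]
Let $\{x_k'\}$ be the $(-\eta)$-perturbed sequence for $\theta'$, starting at $M'\ge M$. For fixed $k$, $x_k'\to\infty$ as $M'\to\infty$. So we can arrange that $x_k'\ge c_k'+\eta_k$ for $k\le k_0$, and that $x_{k_0}'\ge x_{k_0}$. By induction, $x_k'\ge x_k\ge c_k'+\eta_k$ for all $k\ge k_0$. For $X=E_L$ the induction also uses $\Phi_k(x_k)+\eta_k\ge0$, which holds because $x_{k+1}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
By Section 4, $\dH X\le1/2$. If $\theta$ is admissible, Lemmas \ref{stable} and \ref{link} give $\Hm^{\theta'}(X)>0$ for every $\theta'<\theta$. So $\dH X\ge\theta$. Conversely, if $\theta<\dH X$, then $\Hm^\theta(X)>0$, and the same lemmas show that every $\theta'<\theta$ is admissible.
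\end{proof}

Below we write $m_k:=d_1+\dots+d_{k-1}=n_k-k-(n_1-1)$.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If $\overline\alpha<\infty$, then $\Gamma(\theta)<\infty$ for all $\theta\le1$, and the formula restates Theorem \ref{A}(i). Let $\overline\alpha=\infty$, so that $\Gamma=\infty$ on $(1/2,1]$.

Replacing $t_k$ by $u_k$ does not change $f_k$ or $c_k$, and it lowers $g_k$ by $(1-2\theta)\log(v_k/s_k)=o(\log s_k)$. By Lemma \ref{stable}, it does not change the suprema in Theorem \ref{A}(ii). So we may assume $t_k\le s_k$. Then
\[
g_k=-f_k\le(1-2\theta)\log s_k\le(\lambda-1)c_k,
\]
and hence $\Phi_k(x)=x-f_k$ for $x\ge c_k$. Admissibility is therefore decided by the linear recursions, whose solutions for $E$ and $E_L$ are, respectively,
\[
x_k=M(1+m_k)-\sum_{j<k}f_j,\qquad x_k=\lambda^{m_k}\Big(M-\sum_{j<k}\lambda^{-m_j}f_j\Big).
\]
The second gives the formula for $E_L$. By the first, $\theta$ is admissible for $E$ if and only if $\sup_k\Gamma_k(\theta)/(1+m_k)<\infty$, and this implies $\Gamma(\theta)<\infty$. Conversely, let $\Gamma(\theta)<\infty$ and $\theta'<\theta$. We have
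\[
\Gamma_k(\theta')\le\Gamma_k(\theta)-(\theta-\theta')\sum_{j\le k}\log s_j ,
\]
and $n_k-m_k=o(\sum_{j\le k}\log s_j)$. So $\theta'$ is admissible for $E$.

(ii) If $\theta$ is admissible for $E_L$, then $\theta\log s_k\le c_k\le x_k\le M\lambda^{n_k}$, so $\lambda\ge\gamma$. Conversely, let $\lambda>\gamma$. By (H1), $m_k/n_k\to1$, so the series $\sum_j\lambda^{-m_j}\log s_j$ converges. Let $M$ be its sum. We have $c_k\le\log s_k$, and $\Phi_k(x)\ge x-\log s_k$ for $x\ge0$. By induction,
\[
x_k\ge\lambda^{m_k}\Big(M-\sum_{j<k}\lambda^{-m_j}\log s_j\Big)\ge\log s_k\ge c_k .
\]
So $\theta$ is admissible. Since $\theta=1/(1+\lambda)$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{C}}
The opening assertions are contained in Lemma \ref{red}.

(i) If $\Gamma(\theta)<\PP(\theta)$, then $\Hm^\theta(E)=\infty$ by Lemma \ref{low}. Otherwise $\Gamma(\theta)>\PP_b(\theta)$ for every finite $b$, and $\Hm^\theta(E)=0$ by Lemma \ref{up}. The statement on $E_L$ is Theorem \ref{B}(iii) for $\bD^\infty$. Here we use \eqref{win}, and the fact that $U_n=1$ and $N_n=\infty$ at free positions.

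(ii) Let $\eta$ be the constant of Lemma \ref{link}. It suffices to show that $\eta$-admissibility implies $(-\eta)$-admissibility. Let $\{x_k\}$ be an $\eta$-perturbed sequence, starting at $M$, with $x_k+\eta\ge c_k$. Let $\{x_k'\}$ be the $(-\eta)$-perturbed sequence starting at $M+H$, and put $e_k:=x_k'-x_k$.

For $e\ge0$ we have $\Phi_k(x+e)\ge\Phi_k(x)+e$. So, as long as $e_1,\dots,e_{k-1}\ge0$, induction gives
\[
e_k\ge H(1+m_k)-2\eta(k-1)\ \ \text{for }E,\qquad
e_k\ge\lambda^{m_k}\Big(H-2\eta\sum_{j<k}\lambda^{-m_j}\Big)\ \ \text{for }E_L .
\]
By hypothesis, there is $\delta>0$ with $1+m_k\ge\delta k$ for all $k$. Hence, for large $H$, we get $e_k\ge2\eta$ for all $k$. Thus $x_k'-\eta\ge c_k$ for all $k$.\qed

\begin{remark}\label{both}
Let $B>1$, $n_k=2^{k^2}$ and $s_k=t_k=B^{(1-\epsilon_k)n_k}$, where either $\epsilon_k=0$ for all $k$ or $\epsilon_k=1/k$ for all $k$. In both cases (H1)--(H3) hold with $\alpha=\beta=\log B$, and $\PP(\theta_*)=\theta_*\log B$. At $\theta=\theta_*$, \eqref{Zn} gives
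\[
(1-\theta_*)\log\frac{R_{n_k}}{t_k}=\theta_*\epsilon_kn_k\log B-(2\theta_*-1)\sum_{j<k}\log s_j+O(k).
\]
In the first case this tends to $-\infty$. So the second series in Theorem \ref{C}(i) diverges for every $K$, and $\Hm^{\theta_*}(E_L)=0$. In the second case it tends to $+\infty$, so that series has finitely many terms. The first series converges too, because $Z_n\ge\frac14Z_{n_k}e^{(n-n_k)\PP(\theta_*)}$ for $n_k<n<n_{k+1}$, and $R_{n_k}\ge t_k$ for large $k$. Hence $\Hm^{\theta_*}(E_L)=\infty$.
\end{remark}

\section{Proof of Theorem \ref{D}}
For a sequence of windows, let $\delta(\bD):=\inf\{\theta>0:\sum_nZ_n(\bD)<\infty\}$. This exponent is used in \cite{MW} to bound the box dimension under a growth condition on the alphabets. For windows, no such condition is needed.

\begin{lemma}\label{box}
For every sequence of windows, $\dB F(\bD)=\delta(\bD)$.
\end{lemma}
\begin{proof}
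All words in this proof belong to some $D_1\times\dots\times D_n$, $n\ge0$. Suppose that $\theta\le1$ and $S:=\sum_{n\ge0}Z_n(\bD)<\infty$. Let $0<r<1$. There are at most $Sr^{-\theta}$ words with $q(\sigma)^{-2}\ge r$. For such a word, let $J_\sigma$ be the set of permitted next letters $a$ with $q(\sigma a)^{-2}<r$; it is a window or is empty. The intervals $I(\sigma,J_\sigma)$ cover $F(\bD)$, and their total length is at most
\[
\sum_\sigma\sum_{a\in J_\sigma}q(\sigma a)^{-2}\le r^{1-\theta}S .
\]
So $2Sr^{-\theta}$ intervals of length $r$ cover $F(\bD)$. Thus $\dB F(\bD)\le\delta(\bD)$.

Conversely, let $\theta>\dB F(\bD)$ and $i\ge0$. Consider the words of a given length $n$ with $2^{-i-1}<q(\sigma)^{-2}\le2^{-i}$. Their intervals $I(\sigma)$ meet $F(\bD)$, have disjoint interiors, and have length $\asymp2^{-i}$. So there are at most $c\,2^{i\theta}$ of them, with $c$ independent of $i$ and $n$. By \eqref{q}, there are none unless $n\le i+1$. At any exponent $\theta'>\theta$, we therefore have $\sum_nZ_n(\bD)\le c\sum_i(i+2)2^{i(\theta-\theta')}<\infty$.
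\end{proof}

If there are only finitely many free positions, then $E_L=E$. So we consider $b=\infty$ only when there are infinitely many. Then $\delta(\bD^b)$ is unchanged when finitely many windows are deleted from the beginning. This follows from \eqref{q} when $b<\infty$ or $\theta>1/2$; in the remaining case, both series diverge.

We pass to packing dimension by the usual category argument, as in \cite{MU}. The set $F^b$ is homeomorphic to $\prod_nD_n$, so it is a Baire space. Given a countable cover of $F^b$, the closure of one of its members contains a set $\phi_\sigma(T^nF^b)$. By Lemma \ref{box}, that member has upper box dimension at least $\delta(\bD^b)$. Hence $\dP F^b=\delta(\bD^b)$.

Let $1/2<\theta\le1$ and $S(n):=\sum_{n_j\le n}f_j$. Since $S$ is constant on $[n_{k-1},n_k-1]$, we have $\liminf_nS(n)/n=\Delta(\theta)$. This is finite if and only if $\underline\alpha<\infty$. As $f_j\to\infty$, \eqref{Zn} reads
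\[
\log Z_n(\bD^b)=n\PP_b(\theta)-(1+o(1))S(n).
\]
So $\sum_nZ_n(\bD^b)$ converges if $\PP_b(\theta)<\Delta(\theta)$, and diverges if $\PP_b(\theta)>\Delta(\theta)$. Since $\PP_b\uparrow\PP$, statement (i) follows from Lemmas \ref{root} and \ref{red}.

Now let $\underline\alpha=\infty$. Then $\Delta=\infty$ on $(1/2,1]$, so $\delta(\bD^b)\le1/2$. For $b=\infty$ equality holds, because $z(\N)=\infty$ at $\theta=1/2$. For $b<\infty$ and $\theta<1/2$, \eqref{z} and \eqref{step} give
\[
\log Z_n(\bD^b)=\sum_{n_j\le n}(\log t_j-2\theta\log v_j)+O(n),
\]
and $n=o(\sum_{n_j\le n}\log v_j)$. So the series converges when $\theta$ exceeds the limit superior in (ii), and diverges when $\theta$ is smaller. That limit superior is at most $1/2$, so it equals $\delta(\bD^b)$. Lemma \ref{red} gives (ii).\qed

\section{Proof of the application}
\begin{proof}[Proof of Theorem \ref{E}]
The function $\psi$ is unbounded and $M_n(x)$ is non-decreasing in $n$. So $x\in\widehat M(\psi)$ if and only if $\log M_n(x)\ge\omega(n)$ for all large $n$. Since $\omega(n)=O(n)$, the choice $n_k=2^k$ shows that $\Gamma_\psi$ is finite. Let $\theta_\psi$ be the solution given by Lemma \ref{root}.

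\emph{Lower bound.} Let $1/2<\theta<\theta_\psi$. Choose $\{n_k\}$ for which the limit superior in \eqref{Gpsi} is less than $\PP(\theta)$, and put $s_k=t_k=e^{\omega(n_{k+1}-1)}$. That limit superior is then $\Gamma(\theta)$, and $E\subset\widehat M(\psi)$. By Lemma \ref{low}, $\dH\widehat M(\psi)\ge\theta$.

\emph{Upper bound.} As in \cite{FMZ}, we use the record times of the coefficients and the product of the large coefficients. Let $\theta_\psi<\theta<\theta'\le1$, write $\PP=\PP(\theta)$, and choose $\delta>0$ with $\Gamma_\psi(\theta)>\PP+2\delta$. Choose $b$ so large that $\varepsilon:=\sum_{a>b}a^{-1-2(\theta'-\theta)}$ satisfies $e^{\PP}+4\varepsilon\le e^{\PP+\delta}$. Let $\Pi(\sigma)$ be the product of the letters of $\sigma$ that exceed $b$. Cutting at these letters and using \eqref{q} and \eqref{Q}, we get
\begin{equation}\label{tilt}
\sum_{\sigma\in\N^n}q(\sigma)^{-2\theta'}\Pi(\sigma)^{2\theta-1}\le\sum_{r=0}^n\binom nr4^{r+1}e^{(n-r)\PP}\varepsilon^r\le4e^{n(\PP+\delta)} .
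\end{equation}
For $\sigma\in\N^{n-1}$, let $J_\sigma:=\{a\in\N:\Pi(\sigma)^{2\theta-1}a^\theta\ge e^{n(\PP+2\delta)}\}$. Then
\[
h(J_\sigma)^{\theta'}\le h(J_\sigma)^\theta\le\Pi(\sigma)^{2\theta-1}e^{-n(\PP+2\delta)}.
\]
By \eqref{h} and \eqref{tilt}, $\sum_{\sigma\in\N^{n-1}}|I(\sigma,J_\sigma)|^{\theta'}\le4e^{-\delta n}$. This is summable in $n$, so the set of points lying in infinitely many of the intervals $I(\sigma,J_\sigma)$ is $\Hm^{\theta'}$-null.

Let $x\in\widehat M(\psi)$, and let $n_1=1<n_2<\cdots$ be the positions at which $a_n(x)$ exceeds all earlier coefficients. For large $k$,
\[
a_{n_k}(x)=M_{n_{k+1}-1}(x)\ge e^{\omega(n_{k+1}-1)}>b .
\]
Since $\Gamma_\psi(\theta)>\PP+2\delta$, for infinitely many $k$ we have $a_{n_k}(x)\in J_\sigma$, where $\sigma=(a_1(x),\dots,a_{n_k-1}(x))$. So $x$ lies in the null set above, and $\dH\widehat M(\psi)\le\theta'$. Letting $\theta'\downarrow\theta_\psi$ completes the proof.
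\end{proof}

\end{document}
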